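\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\WF}{W\!F}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Analytic Smoothing for Fully Nonlinear Schr\"odinger Equations, and its Failure without Gauge Invariance}
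\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the analytic smoothing effect for gauge-invariant quasilinear and fully nonlinear Schr\"odinger equations, in any dimension and without smallness assumption. If $u$ is a non-trapping solution with a fixed finite Sobolev regularity, and if $u(0)$ decays exponentially, then $u(t)$ is holomorphic in a strip of width proportional to $|t|$. More precisely, the exponential decay of $e^{itH_0}u(t)$, where $H_0=-\Delta/2$, holds either at all times or at none. We also show that gauge invariance cannot be dropped: for $i\pa_tu=H_0u+|u|^2$ in dimension $n\ge2$, there are small compactly supported data, in any prescribed $H^s$, such that the $C^\infty$ wave front set of $u(t)$ is the whole of $T^*\re^n\setminus0$ for a dense set of times.
\end{abstract}

\section{Introduction}

We study the analytic singularities of the solutions to a Schr\"odinger equation whose coefficients depend on the solution itself,
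\begin{equation}\label{eq}
i\pa_tu=H_0u+F(x,u,\nabla u,\nabla^2u),\qquad H_0:=-\tfrac12\Delta,\quad x\in\re^n.
\end{equation}
The question is whether a localized initial state, with only finitely many derivatives, becomes analytic as soon as $t\neq0$.

\bigskip
For linear equations, this is well understood. After the $C^\infty$ theory of Craig, Kappeler and Strauss \cite{CKS2}, analytic smoothing along non-trapping rays was proved in \cite{RoZu,MNS1}. Martinez, Nakamura and Sordoni then characterized the non-trapping part of the analytic wave front set, for short range perturbations in \cite{MNS2} and for long range ones in \cite{MNS3}. These results rest on the analyticity of the coefficients. For (\ref{eq}), that analyticity is the very thing to be proved, and it is false at $t=0$.

\bigskip
For nonlinear Schr\"odinger equations, analytic smoothing goes back to Hayashi and Saitoh \cite{HaSa}; see also \cite{HaKa,HNP}. The closest result to ours is that of Chihara \cite{Ch}, who treated large data for gauge-invariant semilinear terms $F(u,\nabla u)$. In all these works the principal part is the flat Laplacian. Microlocal gains of Sobolev regularity are obtained in \cite{Sz}, and $C^\infty$ smoothing for fully nonlinear equations of KdV type on the line in \cite{CKS1}. Quasilinear Schr\"odinger equations have a large data existence theory since the work of Kenig, Ponce and Vega \cite{KPV} (see also \cite{MMT}). As far as we know, however, neither analytic nor $C^\infty$ smoothing has been established for them in arbitrary dimension.

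\bigskip
Here we treat the general gauge-invariant equation (\ref{eq}) with elliptic spatial part. For a non-trapping solution and any $t\ne0$, we prove the equivalence,
$$
e^{\delta|x|}u(0)\in L^2\mbox{ for some }\delta>0\iff e^{\delta|D|}\big(e^{-ix^2/2t}u(t)\big)\in L^2\mbox{ for some }\delta>0.
$$
In particular, exponential decay of $u(0)$ implies $\WF_a(u(t))=\emptyset$. We also prove that gauge invariance is more than a technical convenience. For $F=|u|^2$ and $n\geq2$, compactly supported data may produce solutions that are nowhere $C^\infty$.

\bigskip
In the semilinear case, one estimates $J^\beta u$, where $J=x+it\nabla$. For a quasilinear equation, the system satisfied by these functions has first order terms of size $|\beta|$. The local smoothing estimate then costs a factor $e^{C|\beta|}$ at each step of the induction, which is too much. We work instead with the powers of a single operator, the pseudo-conformal generator $K$, which was used in \cite{HaKa} for semilinear equations. The commutator of $K$ with the equation is of second order. But its effect on the eigenvalues of the principal symbol carries a factor $t$, and by ellipticity $t\nabla$ counts locally as $K^{1/2}$. Thus the commutator is of lower order in the Gevrey class of index 2 with respect to $K$. Its effect on the eigenvectors carries no such factor, and we remove it by a conjugation.

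\bigskip
The counterexample comes from a two-step resonance. Two fast waves that leave the support of the data together emit a slower wave in a perpendicular direction. Two such secondary waves emit in turn a wave perpendicular to them, and this one can travel back to the origin.

\bigskip
The results are stated in Section \ref{s-res}, and Section \ref{s-pre} collects some tools. In Section \ref{s-def}, we deform the solution along the flows of $K$ and $J$, and we relate the two deformations at a fixed time. The conjugation is performed in Section \ref{s-conj}. Sections \ref{s-pf1} and \ref{s-pf2} contain the proofs of the two theorems. Three linear estimates are proved in the appendices.

\section{Notations and results}\label{s-res}

We write $j^2u:=(\pa^\alpha u)_{|\alpha|\le2}\in\co^m$, $\jap x:=(1+|x|^2)^{1/2}$, and $\Gamma_\nu:=\{x\in\co^n\,;\,|\Im x|<\nu\jap{\Re x}\}$. The function $F=F(x,Z)$ is defined on $\re^n\times\mathcal V$, where $\mathcal V\subset\co^m$ is an open neighborhood of $0$, invariant under $Z\mapsto e^{i\theta}Z$. The principal part of the linearized equation is $i\pa_tv=a(D)v+b(D)\bar v$, with,
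$$
a(x,Z,\xi):=\frac12|\xi|^2-\sum_{|\alpha|=2}\frac{\pa F}{\pa Z_\alpha}\xi^\alpha,\qquad b(x,Z,\xi):=-\sum_{|\alpha|=2}\frac{\pa F}{\pa\bar Z_\alpha}\xi^\alpha .
$$

\begin{ass}\label{assA}
(i) $F(x,e^{i\theta}Z)=e^{i\theta}F(x,Z)$ for all $\theta\in\re$.

(ii) For each compact subset of $\mathcal V$, the function $F$ of the real variables $(x,\Re Z,\Im Z)$ has a bounded holomorphic extension to the product of some $\Gamma_\nu$ with a neighborhood of this subset in $\co^{2m}$. Moreover, $d_ZF(x,0)=\cO(\jap x^{-10})$ on some $\Gamma_\nu$.

(iii) $a$ is real, and $a>|b|$ for $\xi\neq0$.
\end{ass}

When $F$ does not depend on $x$, (ii) only says that $F$ is real-analytic and $dF(0)=0$. We set,
$$
p:=\sqrt{a^2-|b|^2}.
$$
Let $I$ be a compact interval with non-empty interior, and let $u$ solve (\ref{eq}) on $I$, with $j^2u(t,x)\in\mathcal V$. We say that $u$ is \emph{non-trapping} if, for each fixed $t\in I$, every integral curve in $T^*\re^n\setminus0$ of the Hamilton field of $p(x,j^2u(t,x),\xi)$ tends to spatial infinity in the forward direction. Our first result is,

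\begin{thm}\label{th1}
There exists an integer $s_0=s_0(n)$ with the following property. Suppose Assumption \ref{assA}, and let $u\in C(I;H^{s_0}(\re^n))$ be a non-trapping solution of (\ref{eq}). If $e^{\delta|x|}e^{it_0H_0}u(t_0)\in L^2$ for some $t_0\in I$ and $\delta>0$, then there exists $\delta'>0$ such that,
$$
\sup_{t\in I}\big\|e^{\delta'|x|}e^{itH_0}u(t)\big\|_{L^2}<\infty .
$$
\end{thm}

\begin{cor}\label{cor}
Suppose Assumption \ref{assA}, let $u\in C(I;H^{s_0})$ be a non-trapping solution with $0\in I$, and let $t\in I\setminus\{0\}$. Then $e^{\delta|x|}u(0)\in L^2$ for some $\delta>0$ if and only if $e^{\delta|D|}(e^{-ix^2/2t}u(t))\in L^2$ for some $\delta>0$. In that case:

(a) $u(t)$ is holomorphic in $\{|\Im x|<\delta'|t|\}$, with $\delta'>0$ independent of $t$;

(b) if $u(t)$ vanishes on a set of positive measure, then $u\equiv0$.
\end{cor}

Now let $H^s_c$ be the space of functions in $H^s(\re^n)$ supported in the closed unit ball, and let $\WF$ denote the $C^\infty$ wave front set. Our second result is,

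\begin{thm}\label{th2}
Let $n\ge2$, $s>n/2$ and $T>0$. For every $f$ in a residual subset of $H^s_c$, and for almost every sufficiently small $\eps\in\re$, the solution $u\in C([-T,T];H^s)$ of,
\begin{equation}\label{quad}
i\pa_tu=H_0u+|u|^2,\qquad u(0)=\eps f,
\end{equation}
verifies $\WF(u(t))=T^*\re^n\setminus0$ for all rational $t\in[-T,T]\setminus\{0\}$.
\end{thm}

\begin{rem}
Equation (\ref{quad}) satisfies (ii) and (iii), and its rays are straight lines. Only (i) fails.
\end{rem}

\begin{rem}
Theorem \ref{th1} applies to any given solution, on the whole interval where it is non-trapping. This condition is open in $t$ (Lemma \ref{escape}), and it always holds if $n=1$. For quasilinear equations, local solutions with large non-trapping data are constructed in \cite{KPV,MMT}. We do not use these results.
\end{rem}

\begin{rem}
Assumption \ref{assA} holds for the superfluid film equation $F=-u\Delta|u|^2$, where $a=(\frac12+|u|^2)|\xi|^2$ and $b=u^2|\xi|^2$. It also holds, after a linear change of time, for the skew mean curvature flow of the graph of $u$ in $\re^n\times\co$. Indeed, that flow reads $\pa_tu=\Omega\sum g^{jk}\pa_j\pa_ku$, where $g$ is the induced metric and $\Omega=\Omega(\nabla u)$ is a complex structure on $\re^2$. Thus, a non-trapping graph that is initially flat outside a compact set becomes analytic at once.
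\end{rem}

\begin{rem}
If $u(0)$ only decays faster than any power of $|x|$, the qualitative parts of the proof give $u(t)\in C^\infty$ for $t\neq0$. We have not tried to optimize $s_0$ or the exponent $10$. In contrast with \cite{MNS3}, Theorem \ref{th1} is not microlocal, and it does not allow a long range linear part.
\end{rem}

\section{Preliminaries}\label{s-pre}

Until the end of Section \ref{s-pf1}, $u$ is a fixed solution as in Theorem \ref{th1}, and the constants may depend on $u$, $F$ and $I$. We denote by $\|\cdot\|$ the norm of $L^2(\re^n)$, and we set $\Lambda:=\jap D$, $P:=\pa_t-\frac i2\Delta$ and $G:=-iF$. The equation becomes $Pu=G(x,j^2u)$.

The range of $j^2u$ is relatively compact in $\mathcal V$, and $G$ is odd in $Z$ by (i). Hence, for $Z$ in a complex neighborhood of this range and $x$ in some $\Gamma_\nu$, all the derivatives of $G$ are bounded, and,
\begin{equation}\label{Gdec}
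|\pa_x^\beta d_ZG|\le C_\beta(\jap x^{-10}+|Z|^2),\qquad |\pa_x^\beta G|\le C_\beta(\jap x^{-10}+|Z|^2)|Z|.
\end{equation}
Let $\Sigma^r$ be the space with norm $\sum_{|\alpha|+|\beta|\le r}\|x^\alpha\pa^\beta v\|$. The operators $e^{\pm itH_0}$, $t\in I$, are uniformly bounded on it.

\begin{lem}\label{decay}
Let $r>n+3$ be an integer, and let $v\in L^\infty(I;H^r)$ verify $|Pv|\le C\jap x^{-2}|j^2v|+|f|$. Then,
$$
\|v\|_{L^\infty\Sigma^r}\le C'\big(\|v(t_0)\|_{\Sigma^r}+\|v\|_{L^\infty H^r}+\|\jap x^rf\|_{L^\infty L^2}\big).
$$
Moreover, $u\in L^\infty(I;\Sigma^{s_0})$.
\end{lem}

\begin{proof}
Let $\omega:=\min(\jap x,R)$, $R\geq1$. On each unit cube, $\omega$ is comparable to a constant, and one has $\|\pa^\alpha v\|_{L^2}\le C\|v\|_{L^2}^{1-|\alpha|/r}\|v\|_{H^r}^{|\alpha|/r}$ and $\|j^2v\|_{L^\infty}^3\le C\|v\|_{L^2}\|v\|_{H^r}^2$. Summing over the cubes gives, uniformly in $R$,
$$
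\|\omega^{r-|\alpha|}\pa^\alpha v\|\le C(\|\omega^rv\|+\|v\|_{H^r}),\qquad\big\|\omega^r|j^2v|^3\big\|\le C\|\omega^rv\|\,\|v\|_{H^r}^2 .
$$
On the other hand, $\big|\frac d{dt}\|\omega^rv\|\big|\le C\|\omega^{r-1}\nabla v\|+\|\omega^rPv\|$. The estimate follows from Gronwall's lemma, by letting $R\to\infty$. The same argument applies to $u$, with $r=s_0$ and $f=C|j^2u|^3$, because $u(t_0)\in\Sigma^{s_0}$ and the bound on this $f$ is linear in $\|\omega^ru\|$.
\end{proof}

We denote by $S^j$ the Banach space of (matrix-valued) symbols such that $|\pa_x^\alpha\pa_\xi^\beta c|\le C\jap\xi^{j-|\beta|}$ for $|\alpha|+|\beta|\le d$, uniformly in $t\in I$, and we set $S^j_*:=\jap x^{-6}S^j$. The integer $d=d(n)$ is taken large enough for the usual continuity and composition theorems to hold on $\jap x^\kappa H^\ell$, $|\kappa|,|\ell|\le10$. We fix an even smooth function $\chi(\xi)\in[0,1]$, equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$. The norm of a homogeneous symbol is that of its product with $\chi$.

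Next, we fix an even integer $s\ge2d+2n+40$. By the Sobolev embedding,
\begin{equation}\label{sob}
|\pa^\beta v(x)|\le C\jap x^{-10}\|v\|_{\Sigma^{s-6}}\qquad(|\beta|\le s/2).
\end{equation}
Finally, $s_0\geq 2s$ is taken so large that the symbols built from $u$ alone, and their time derivatives, are regular enough for the finitely many operations of symbolic calculus in the appendices. We will use the following norms on $I\times\re^n$:
\begin{align*}
\|z\|_X&:=\|z\|_{L^\infty\Sigma^s}+\|\pa_tz\|_{L^\infty\Sigma^{s-2}}+\|\jap x^{-2}z\|_{L^2H^{s+1}};\\
\|w\|_{X_0}&:=\|w\|_{L^\infty L^2}+\|\jap x^{-2}w\|_{L^2H^1};\\
\|w\|_{X_1}&:=\|t\jap x^{-4}w\|_{L^2H^2};\qquad\|f\|_Y:=\|\jap x^2f\|_{L^2L^2}.
\end{align*}

\bigskip
When we deal with nonlinear maps, we regard $\co$-valued functions as $\re^2$-valued, so that multiplication by $i$ becomes a real matrix, and then we complexify the spaces. A map is called \emph{regular} near a point if it is holomorphic and bounded on a ball centered there. The maps below are clearly holomorphic when paired with test functions, so only their boundedness has to be checked.

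Let $\omega(\nu)>0$ be a weight on multi-indices, with $\omega(0)=1$ and $\omega(\nu+\nu')\le\omega(\nu)\omega(\nu')$, and let $\deg\nu$ be a linear form with positive coefficients. For a formal power series $f$ with coefficients $f_\nu$ in a Banach space, and for $N\geq1$, we set,
\begin{equation}\label{maj}
[f]:=\sum_{\deg\nu\le N}\omega(\nu)\|f_\nu\|.
\end{equation}
Bounded multilinear maps keep the same bounds with respect to $[\,\cdot\,]$.

\begin{lem}\label{majorant}
Let $\Phi$ be regular near $v$, and let $z$ be a formal series without constant term. The coefficient of index $\nu$ of $\Phi(v+z)-\Phi(v)-d\Phi(v)z$ involves only the $z_{\nu'}$ with $\nu'\le\nu$, $\nu'\ne\nu$. Moreover,
$$
[\Phi(v+z)-\Phi(v)-d\Phi(v)z]\le C[z]^2\quad\mbox{ if }[z]\le c,
$$
where $c,C>0$ depend only on the radius of the ball and on the bound of $\Phi$.
\end{lem}

\begin{proof}
If the radius is $c_0$ and the bound is $C_0$, then, by the Cauchy estimates and polarization, the $j$-linear term of the Taylor series has norm at most $C_0(e/c_0)^j$. We sum over $j\ge2$.
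\end{proof}

We will also use the following continuity argument:
\begin{equation}\label{cont}
\begin{minipage}{0.85\textwidth}
if $\sigma(\eps)\geq0$ is continuous, $\sigma(0)=0$, and $\sigma\le C(\eps+\eps^{1/2}\sigma+\sigma^2)$ whenever $\eps+\sigma\le c$, then $\sigma\le2C\eps$ for $0\le\eps\le\eps_0(c,C)$.
\end{minipage}
\end{equation}

\section{Construction of the formal deformation}\label{s-def}

\subsection{The deformed equation}

We set,
$$
J:=x+it\nabla=e^{-itH_0}xe^{itH_0},\qquad K:=t^2\pa_t+tx\cdot\nabla+\frac{nt}2-\frac i2x^2 .
$$
The components of $J$ commute with each other and with $P$, and one checks that,
\begin{equation}\label{comm}
K=t^2P-\tfrac i2J^2,\qquad PK=(K+2t)P,\qquad[K,J]=0,\qquad[K,\nabla]=iJ.
\end{equation}
For parameters $\lambda$ and $\eta=(\eta_1,\dots,\eta_n)$, and for a function $v$, we define,
\begin{gather*}
\mu:=1-\lambda t,\qquad\tilde x:=\frac{x-t\eta}\mu,\qquad W:=\mu^{n/2}\big((\nabla+i\lambda J-i\eta)^\alpha v\big)_{|\alpha|\le2},\\
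\cG(\lambda,\eta,v):=\mu^{-2-n/2}G(\tilde x,W),\qquad\cN_t(\lambda,\eta,v):=-\tfrac i2J^2v+t^2\cG(\lambda,\eta,v).
\end{gather*}
If $v=\sum\lambda^kv_k$ is a formal series with $v_0=u$, these expressions are formal series too, computed at each point $(t,x)$. The next lemma is where gauge invariance plays its role.

\begin{lem}\label{cov}
(a) Assume $v_j\in C^1(I;\Sigma^{s-4})$ and $(j+1)v_{j+1}=Kv_j$ for $j<k$. Then, for $\eta=0$ and $j<k$, the coefficients of $\cG(\lambda,0,v)$ and of $p(\tilde x,W,\xi)$ verify,
$$
(j+1)\cG_{j+1}=(K+2t)\cG_j,\qquad(j+1)p_{j+1}=t(t\pa_t+x\cdot\nabla_x)p_j .
$$
(b) For fixed $t$, one has $e^{i\eta\cdot J}\cG(\lambda,0,v)=\cG(\lambda,\eta,e^{i\eta\cdot J}v)$, up to any order in $(\lambda,\eta)$ for which the coefficients of $e^{i\eta\cdot J}v$ are $C^3$.
\end{lem}

\begin{proof}
(a) The operator $\mathcal D:=\pa_\lambda-t^2\pa_t-tx\cdot\nabla$ is a derivation, with $\mathcal D\mu=-t\mu$ and $\mathcal D\tilde x=0$. By (\ref{comm}), $\pa_\lambda-K$ commutes with $\nabla+i\lambda J$. Since it annihilates $v$ modulo $\lambda^k$, we get $\mathcal DW=-\frac i2x^2W$ modulo $\lambda^k$. Differentiating (i) in $\theta$ gives $d_ZG(x,Z)(iZ)=iG(x,Z)$. Also, $a$ and $|b|$ are invariant under $Z\mapsto e^{i\theta}Z$, so that $d_Zp\,(iZ)=0$. Therefore, modulo $\lambda^k$,
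$$
\mathcal D\cG=\Big(2t+\frac{nt}2-\frac i2x^2\Big)\cG,\qquad\mathcal D\,p(\tilde x,W,\xi)=0,
$$
which is the claim.

(b) The derivation $\mathcal D_j:=\pa_{\eta_j}+t\pa_{x_j}$ annihilates $\mu$ and $\tilde x$. The operator $\mathcal D_j-ix_j=\pa_{\eta_j}-iJ_j$ annihilates $e^{i\eta\cdot J}v$ and commutes with $\nabla+i\lambda J-i\eta$. As before, it then annihilates $W$, and $\cG(\lambda,\eta,e^{i\eta\cdot J}v)$ as well.
\end{proof}

For $t\in I$, we set $\|v\|_{r,j}:=\sum_{|\gamma|\le j}\|J^\gamma v\|_{\Sigma^r}$, and we denote by $E^r_t$ the space with norm $\|\cdot\|_{r,2}$.

\begin{lem}\label{reg}
(a) For $r\in\{s-3,s+1\}$, the map $\cN_t:\co^{1+n}\times E_t^r\to\Sigma^r$ is regular near $(0,0,u(t))$, with a radius and a bound independent of $t\in I$.

(b) The map $(\lambda,z)\mapsto\jap x^2\cG(\lambda,0,u+z)$ is regular near $0$, from $\co\times X$ to $L^\infty\Sigma^{s-2}$.
\end{lem}

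\begin{proof}
In both cases, $W$ is close to $j^2u$ in $\Sigma^{s-5}$. For $|\beta|\le s+1$, the function $\pa^\beta(G(\tilde x,W))$ is a sum of bounded multiples of,
$$
(\pa_x^{\beta_0}d_Z^jG)(\tilde x,W)(\pa^{\beta_1}W,\dots,\pa^{\beta_j}W),\qquad|\beta_1|\ge\dots\ge|\beta_j|\ge1,
$$
with $\beta_0+\dots+\beta_j=\beta$. If $j\ge2$, then (\ref{sob}) applies to all the factors but the first. If $j\le1$, we use (\ref{Gdec}). This gives,
\begin{align}
|\pa^\beta(G(\tilde x,W))|&\le C\jap x^{-10}\sum_{|\beta'|\le|\beta|}|\pa^{\beta'}W|;\label{tame1}\\
|\pa^\beta(G(\tilde x,W))-d_ZG(\tilde x,W)\pa^\beta W|&\le C\jap x^{-10}\sum_{|\beta'|<|\beta|}|\pa^{\beta'}W|\qquad(\beta\ne0).\label{tame2}
\end{align}
In case (b), $W$ is bounded in $L^\infty\Sigma^{s-2}$. In case (a), $\jap x^{-2}t^2W$ is bounded in $\Sigma^r$, because $t\nabla=-i(J-x)$. We conclude by (\ref{tame1}).
\end{proof}

\subsection{The deformation at a fixed time}

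By (\ref{comm}) and Lemma \ref{cov}, one expects that, at each time $t$, the series $e^{\lambda K}u$ solves,
\begin{equation}\label{fixed}
\pa_\lambda v=\cN_t(\lambda,0,v),\qquad v=\sum_{k\ge0}\lambda^kv_k,\quad v_0=u(t).
\end{equation}
This is a recursion that contains no time derivative, and it determines the $v_k$'s. We show that the exponential decay of $e^{itH_0}u(t)$ amounts to bounds of size $C^{k+1}k!$ on them.

We set $v_{k,\beta}:=(iJ)^\beta v_k/\beta!$ and $\mathbf v:=\sum\lambda^k\eta^\beta v_{k,\beta}$. By Lemma \ref{cov}(b),
\begin{equation}\label{fixed2}
(k+1)v_{k+1,\beta}=\big(\cN_t(\lambda,\eta,\mathbf v)\big)_{k,\beta}.
\end{equation}
In this subsection, (\ref{maj}) is used with,
$$
\deg(k,\beta):=2k+|\beta|,\qquad\omega(k,\beta):=\rho^k\eps^{|\beta|}\frac{k!\,|\beta|!}{(2k+|\beta|)!}\qquad(0<\rho,\eps\le1).
$$
This weight is submultiplicative, since $\binom{k+k'}k\binom{j+j'}j\le\binom{2k+2k'+j+j'}{2k+j}$. We denote by $\sigma$ the quantity $[\mathbf v-u(t)]$, computed with the norm of $E^r_t$.

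\begin{prop}\label{data}
For $t=t_0$, (\ref{fixed}) has a solution with $\|v_k\|_{\Sigma^{s+1}}\le C^{k+1}k!$.
\end{prop}

\begin{proof}
We take $r=s+1$. The function $f:=e^{it_0H_0}u(t_0)$ is in $H^{s_0}$, and $e^{\delta|x|}f\in L^2$. By interpolation, $e^{\delta_1\jap x}f\in H^r$ for some $\delta_1>0$. Hence $\|x^\beta f\|_{\Sigma^r}\le C^{|\beta|+1}\beta!$, and $\|v_{0,\beta}\|_{r,2}\le C^{|\beta|+1}$. By induction on $k$, (\ref{fixed2}) and Lemma \ref{reg} show that all the $v_{k,\beta}$ are in $\Sigma^r$, and thus in $E^r_t$. Furthermore,
\begin{align*}
\omega(k+1,\beta)\|v_{k+1,\beta}\|_{r,2}&\le\omega(k+1,\beta)\sum_{|\gamma|\le2}\frac{|\beta+\gamma|!}{|\beta|!}\|v_{k+1,\beta+\gamma}\|_{\Sigma^r}\\
&\le\rho\eps^{-2}\sum_{|\gamma|\le2}\omega(k,\beta+\gamma)\big\|(\cN_t(\lambda,\eta,\mathbf v))_{k,\beta+\gamma}\big\|_{\Sigma^r}.
\end{align*}
We choose $\rho=\eps^3$. If $\eps+\sigma$ is small, Lemma \ref{majorant} gives $[\cN_t(\lambda,\eta,\mathbf v)]\le C$, and therefore $\sigma\le C\eps$. By (\ref{cont}), $\sigma$ is bounded independently of $N$, for some fixed $\eps>0$. We keep the terms with $\beta=0$, and we use $(2k)!\le4^kk!^2$.
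\end{proof}

The converse is a nonlinear version of the theorem on elliptic iterates \cite{KoNa}.

\begin{prop}\label{iter}
Let $t\in I\setminus\{0\}$, and assume that (\ref{fixed}) has a solution with $\|v_k\|_{\Sigma^s}\le C_1^{k+1}k!$. Then $\|e^{\delta'|x|}e^{itH_0}u(t)\|\le C$, where $\delta',C>0$ depend on $C_1$ but not on $t$.
\end{prop}

\begin{proof}
We take $r=s-3$ and $\rho=\eps$. Let $\cE_t:=d_v\cN_t(0,0,u(t))$, and let $\widetilde Q$ be the series $\cN_t(\lambda,\eta,\mathbf v)$ minus its affine part in $(\lambda,\eta,\mathbf v-u(t))$. For $|\beta|\ge2$, (\ref{fixed2}) reads $\cE_tv_{k,\beta}=(k+1)v_{k+1,\beta}-\widetilde Q_{k,\beta}$. By Lemma \ref{ell2},
\begin{equation}\label{itest}
\|v_{k,\beta}\|_{r,2}\le C\big((k+1)\|v_{k+1,\beta}\|_{\Sigma^r}+\|v_{k,\beta}\|_{r,1}+\|\widetilde Q_{k,\beta}\|_{\Sigma^r}\big).
\end{equation}
For $|\beta|\le1$, we have $\|v_{k,\beta}\|_{r,2}\le C\|v_k\|_{\Sigma^s}$, so these terms contribute $\cO(\eps)$ to $\sigma$. If $v_{k,\beta}\in E^r_t$ for all $k$ and all $|\beta|<j$, then $\|v_{k,\beta}\|_{r,1}<\infty$ for $|\beta|=j$, and (\ref{itest}) gives $v_{k,\beta}\in E_t^r$ by induction on $k$. Thus $\sigma$ is finite.

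Each $\beta$ has a component $\beta_l\ge|\beta|/n$, and $v_{k,\beta}=iJ_lv_{k,\beta-e_l}/\beta_l$. Hence, with $V(k,j):=\sum_{|\beta|=j}\|v_{k,\beta}\|_{r,2}$ and $j\geq2$,
$$
\sum_{|\beta|=j}\|v_{k,\beta}\|_{r,1}\le\frac CjV(k,j-1),\qquad\sum_{|\beta|=j}\|v_{k+1,\beta}\|_{\Sigma^r}\le\frac{C}{j(j-1)}V(k+1,j-2).
$$
Writing $\omega(k,j)$ for the weight when $|\beta|=j$, we also have,
$$
\frac{\omega(k,j)}j\le\eps\,\omega(k,j-1),\qquad\frac{(k+1)\,\omega(k,j)}{j(j-1)}=\eps\,\omega(k+1,j-2).
$$
We sum (\ref{itest}) and use Lemma \ref{majorant}. This gives $\sigma\le C(\eps+\eps\sigma+\sigma^2)$ whenever $\eps+\sigma\le c$, uniformly in $N$ and $t$. By (\ref{cont}), the terms with $k=0$ yield $\sum_\beta\eps^{|\beta|}\|J^\beta u(t)\|/\beta!\le C$ for some fixed $\eps>0$. Since $\|J^\beta u(t)\|=\|x^\beta e^{itH_0}u(t)\|$, the result follows.
\end{proof}

\section{Conjugation of the deformed equation}\label{s-conj}

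It remains to propagate the bounds of Proposition \ref{data} from $t_0$ to all of $I$. From now on, $\eta=0$. We denote by $A(x,Z,\xi)$ the real $2\times2$ matrix of the map $\phi\mapsto-i(a\phi+b\bar\phi)$. Its trace is $0$ and its determinant is $p^2$, so that,
$$
\Omega:=A/p\quad\mbox{ verifies }\quad\Omega^2=-1 .
$$
For $(\lambda,z)$ near $0$ in $\co\times X$, we evaluate $A$, $p$ and $\Omega$ at $(\tilde x,W,\xi)$, with $v=u+z$. They become symbols in $(t,x,\xi)$, even in $\xi$. Their values at $(\lambda,z)=0$ are denoted by $A_0,p_0,\Omega_0$, and we set $A_\infty:=-\frac i2|\xi|^2$. We define,
$$
\Theta:=-\tfrac12\chi\,\Omega_0(\Omega-\Omega_0),\qquad\tilde e:=\tfrac12\chi\,(p-p_0)(\Omega+\Omega_0).
$$
For $|\xi|\ge2$, the matrix $1+\Theta=\frac12(1-\Omega_0\Omega)$ is the usual intertwiner of the spectral projections of $\Omega$ and $\Omega_0$ (see \cite{Ka}, Chapter I). Indeed, $(1+\Theta)\Omega=\Omega_0(1+\Theta)=\frac12(\Omega+\Omega_0)$, and thus,
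\begin{equation}\label{inter}
(1+\Theta)A-A_0(1+\Theta)=\tilde e\qquad(|\xi|\ge2).
\end{equation}
Note that $p_0\ge c|\xi|^2$, that $W$ and $\pa_tW$ are bounded in $L^\infty\Sigma^{s-4}$, and that $\pa_t\tilde x=\cO(|x|)$. Therefore, by (\ref{Gdec}) and (\ref{sob}), the following symbols are regular functions of $(\lambda,z)$:
\begin{equation}\label{symb}
\Theta,\ \pa_t\Theta\in S^0_*;\qquad\Omega\in S^0;\qquad A-A_\infty,\ (t\pa_t+x\cdot\nabla_x)p\in S^2_* .
\end{equation}
Finally, we introduce the linearized operator and the error in the deformed equation,
$$
\cL v:=Pv-d_ZG(x,j^2u)j^2v,\quad\cL_s:=\Lambda^s\cL\Lambda^{-s},\quad\cP:=P(u+z)-\cG(\lambda,0,u+z).
$$

\begin{prop}\label{conj}
There exist two maps $R,Q:\co\times X\to Y$, regular near $0$, with $R(0)=Q(0)=0$ and $d_zQ(0)=0$, such that $w:=\Lambda^sz$ verifies,
\begin{align}
\pa_tw&=\Op(A)w+R+\Lambda^s\cP;\label{ev1}\\
\cL_s\big(w+\Op(\Theta)w\big)&=\Op(\tilde e)w+Q+(1+\Op(\Theta))\Lambda^s\cP.\label{ev2}
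\end{align}
\end{prop}

\begin{proof}
Since $s$ is even, $\Lambda^s$ is a differential operator. For $|\alpha|=2$, the leading term of $W_\alpha$ is $\mu^{2+n/2}\pa^\alpha v$. All the other terms of $W$ are of order at most one, with coefficients $\cO(\jap x^2)$. Thus (\ref{tame1}) and (\ref{tame2}) give,
$$
|\Lambda^s\cG-\Op(A-A_\infty)\Lambda^sv|\le C\jap x^{-8}\sum_{|\beta|\le s+1}|\pa^\beta v|.
$$
The right-hand side is bounded in $Y$. So are $\Op(A-A_\infty)\Lambda^su$ and $\Lambda^sPu$, because $u\in L^\infty\Sigma^{s_0}$. Hence the map $R$ defined by (\ref{ev1}) is regular, and it vanishes at $0$.

Differentiating (\ref{ev1}) with respect to $z$ at $0$, we find,
$$
\cL_s=\pa_t-\Op(A_0)-\cB,\qquad\cB:=d_zR(0)\Lambda^{-s}.
$$
Here $d_zR(0)$ is a differential operator of order $s+1$ with coefficients $\cO(\jap x^{-10})$, so $\cB$ is bounded from $X_0$ to $Y$. By (\ref{inter}) and the composition theorem, the operator,
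$$
\mathcal C:=(1+\Op(\Theta))\Op(A)-\Op(A_0)(1+\Op(\Theta))-\Op(\tilde e),
$$
is of order one and gains a factor $\jap x^{-6}$. It maps $X_0$ to $Y$, with norm $\cO(|\lambda|+\|z\|_X)$. Using (\ref{ev1}), we obtain (\ref{ev2}) with,
$$
Q=(R-\cB w)+\Op(\Theta)R+\Op(\pa_t\Theta)w-\cB\Op(\Theta)w+\mathcal Cw .
$$
This map is regular, and $\|Q\|_Y\le C(|\lambda|+\|z\|_X^2)$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s-pf1}

We set,
$$
u_k:=\frac{K^ku}{k!},\qquad z:=\sum_{k\ge1}\lambda^ku_k,\qquad w:=\Lambda^sz=\sum_{k\ge1}\lambda^kw_k,\qquad w_0:=0 .
$$
An index $k$ will denote the coefficient of $\lambda^k$ after the substitution of this series $z$. We also set,
\begin{align*}
Q'&:=\cG(\lambda,0,u+z)-G(x,j^2u)-d_ZG(x,j^2u)j^2z;\\
r&:=\Op(\Theta)w;\qquad e:=\frac12\chi\,(\Omega+\Omega_0)\int_0^\lambda(t\pa_t+x\cdot\nabla_x)p\,d\lambda .
\end{align*}
The coefficients $Q_k,Q_k',r_k,e_k$ involve only $u_0,\dots,u_{k-1}$. Finally, we use the mollifier $M_h:=\jap{hD}^{-6}$, $0<h\le1$.

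\bigskip
\noindent\emph{Step 1: all the coefficients belong to $X$.} We prove by induction that,
$$
(H_k):\qquad u_0,\dots,u_k\in X;\qquad w_j\in X_1\mbox{ for }j<k;\qquad Pu_j=\cG_j\mbox{ for }j\le k.
$$
$(H_0)$ follows from Lemma \ref{decay}. Assume $(H_{k-1})$. For $j<k$, the equation $Pu_j=\cG_j$ shows that $u_j\in C^1(I;\Sigma^{s-4})$. The function $u_k=Ku_{k-1}/k$ is in $L^\infty\Sigma^{s-2}$, and $Pu_k=\cG_k$ by (\ref{comm}) and Lemma \ref{cov}(a). In other words,
\begin{equation}\label{Lk}
\cL u_k=Q_k' .
\end{equation}
Moreover, since $K=t^2P-\frac i2J^2$, the functions $u_0(t),\dots,u_k(t)$ obey the recursion (\ref{fixed}) for every $t\in I$. In particular, their values at $t_0$ are those of Proposition \ref{data}.

We insert the polynomial $\sum_{1\le j<k}\lambda^ju_j$ into (\ref{ev2}). For this polynomial, $\cP=-\lambda^k\cL u_k+\cO(\lambda^{k+1})$ by (\ref{Lk}). Also, $\tilde e_l=te_l$ for $l<k$, by Lemma \ref{cov}(a). The coefficient of $\lambda^k$ gives,
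$$
\cL_s(w_k+r_k)=\sum_{l=1}^{k-1}t\Op(e_l)w_{k-l}+Q_k .
$$
The operator $t\Op(e_l)$ maps $X_1$ to $Y$, with norm $\cO(\|e_l\|_{S^2_*})$. The symbol $e_1$ is built from $u$ alone, and $M_h\Op(e_1)M_h^{-1}$ has a symbol bounded in $S^2_*$, uniformly in $h$. Thus Lemma \ref{smooth} gives,
\begin{multline}\label{estS}
\|M_hw_k\|_{X_0}\le C\Big(\|u_k(t_0)\|_{\Sigma^{s+1}}+\|r_k(t_0)\|_{H^1}+\|r_k\|_{X_0}+\|Q_k\|_Y\\
+\|M_hw_{k-1}\|_{X_1}+\sum_{l=2}^{k-1}\|e_l\|_{S^2_*}\|w_{k-l}\|_{X_1}\Big).
\end{multline}

To control $w_{k-1}$ in $X_1$ when $k\ge2$, we take the coefficient of $\lambda^{k-1}$ in (\ref{ev1}), and we eliminate $t^2\pa_t$ by means of $Ku_{k-1}=ku_k$. We find $t^2\Op(A_0)w_{k-1}=f+tg$, where,
\begin{align*}
f&=kw_k+\tfrac i2\Lambda^s(x^2u_{k-1});\\
g&=-\Lambda^s\big(x\cdot\nabla+\tfrac n2\big)u_{k-1}-tR_{k-1}-\sum_{l=1}^{k-2}t\Op(A_l)w_{k-1-l}.
\end{align*}
By Lemma \ref{ell1}, for any $\kappa\ge1$,
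\begin{multline}\label{estE}
\|M_hw_{k-1}\|_{X_1}\le C\Big(\frac k\kappa\|M_hw_k\|_{X_0}+\kappa\|u_{k-1}\|_X+\|R_{k-1}\|_Y\\
+\sum_{l=1}^{k-2}\|A_l\|_{S^2_*}\|w_{k-1-l}\|_{X_1}\Big).
\end{multline}
The constants in (\ref{estS}) and (\ref{estE}) do not depend on $k$, $h$ or $\kappa$, and all the terms are finite. Taking $\kappa$ large, we deduce bounds on $\|M_hw_k\|_{X_0}$ and $\|M_hw_{k-1}\|_{X_1}$ that are uniform in $h$. Hence $w_k\in X_0$ and $w_{k-1}\in X_1$, and both estimates hold without $M_h$. Finally, (\ref{Lk}) and Lemma \ref{decay} give,
\begin{equation}\label{estD}
\|u_k\|_X\le C\big(\|w_k\|_{X_0}+\|u_k(t_0)\|_{\Sigma^s}+\|\jap x^2Q'_k\|_{L^\infty\Sigma^{s-2}}\big),
\end{equation}
with $C$ independent of $k$. This proves $(H_k)$.

\bigskip
\noindent\emph{Step 2: summation.} We now use (\ref{maj}) with $\deg k=k$ and $\omega(k)=\rho^k/k!$, and we set,
$$
\sigma:=\sum_{k=1}^N\frac{\rho^k}{k!}\|u_k\|_X,\qquad\sigma':=\sum_{j=1}^{N-1}\frac{\rho^j}{(j+1)!}\|w_j\|_{X_1}.
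$$
Assume $\rho+\sigma\le c$, with $c$ small and independent of $N$. Each series is measured in the norm in which it appears in Step 1, and $\Theta$ in $S^0_*$. Proposition \ref{data} gives $[z(t_0)]\le C\rho$. By Lemma \ref{majorant}, applied to the maps of Lemma \ref{reg}(b), (\ref{symb}) and Proposition \ref{conj},
$$
[\Theta]+[A-A_0]+[R]\le C(\rho+\sigma),\qquad[Q]+[Q']\le C(\rho+\sigma^2),\qquad[e]\le C\rho .
$$
For the last bound, we have used $[\int_0^\lambda f\,d\lambda]\le\rho[f]$. It follows that $[r]+[r(t_0)]\le C(\rho+\sigma^2)$.

We multiply (\ref{estS}) and (\ref{estD}) by $\rho^k/k!$, and we sum over $1\le k\le N$. Since $l!\,(j+1)!\le(l+j)!$ for $l\ge1$, we obtain,
$$
\sigma\le C(\rho+\sigma^2+\rho\sigma').
$$
Next, we take $\kappa=k\rho^{-1/2}$ in (\ref{estE}), we multiply by $\rho^{k-1}/k!$, and we sum over $2\le k\le N$. This gives,
$$
\sigma'\le C\rho^{-1/2}\sigma+C(\rho+\sigma)(1+\sigma').
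$$
For $c$ small enough, we conclude that $\sigma\le C(\rho+\rho^{1/2}\sigma+\sigma^2)$. By (\ref{cont}), $\sigma$ is bounded independently of $N$, for some fixed $\rho>0$.

Therefore $\|u_k(t)\|_{\Sigma^s}\le C_1^{k+1}k!$ for almost every $t\in I$, and thus for every $t\in I$ by weak continuity. Since the $u_k(t)$ solve (\ref{fixed}), Proposition \ref{iter} gives the required bound for $t\neq0$. The case $t=0$ follows by Fatou's lemma, and Theorem \ref{th1} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Since $e^{-ix^2/2t}Je^{ix^2/2t}=it\nabla$, we have,
$$
\|e^{\delta|x|}e^{itH_0}v\|=\|e^{\delta|t|\,|D|}(e^{-ix^2/2t}v)\|.
$$
The equivalence and (a) follow from Theorem \ref{th1}, applied with $t_0=0$ and with $t_0=t$. In case (b), $u(t)=0$ by analyticity, and thus $\pa_tu(t)=0$. Since $\cL\,\pa_tu=0$, Lemma \ref{smooth} shows that $\pa_tu\equiv0$.
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s-pf2}

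The notations of this section are independent of those of Sections \ref{s-pre}--\ref{s-pf1}. Equation (\ref{quad}) is invariant under rotations and under $u(t)\mapsto\bar u(-t)$, and wave front sets are closed and conic. Taking countable unions of exceptional sets, it is enough to fix $t\in(0,T]$ and an open ball $U\subset\re^n$, and to prove that $\WF(u(t))$ meets $U\times\{e_1\}$ for generic $f$ and almost every small $\eps$.

Replacing $u$ by $iu$, and $f$ by $if$, we are led to,
$$
u=\eps e^{-i(\cdot)H_0}f+B(u,u),\qquad B(v,w)(\tau):=\int_0^\tau e^{-i(\tau-\tau')H_0}(v\bar w)(\tau')d\tau' .
$$
Since $H^s$ is an algebra, $u=\sum_{j\ge1}\eps^ju^{(j)}$, where $u^{(1)}=e^{-i(\cdot)H_0}f$ and $u^{(j)}=\sum_{0<l<j}B(u^{(l)},u^{(j-l)})$. The series converges absolutely in $C([-T,T];H^s)$ for complex $|\eps|\le3\eps_0$, with $\eps_0>0$ depending only on $\|f\|_{H^s}$, $s$, $n$ and $T$. As in ill-posedness arguments (see, e.g., \cite{BeTa}), we isolate one term of this series. For $\psi\in C_0^\infty(U)$ and $L\in\mathbb N$, we set,
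$$
Q_L(f):=\int u^{(4)}(t,x)e^{-iLx_1}\psi(x)dx .
$$
This is a continuous homogeneous polynomial of degree four on the real Banach space $H^s_c$.

\begin{prop}\label{quartic}
There exist $\psi\in C_0^\infty(U)$ and $c>0$ such that, for all large $L$,
$$
\sup\{|Q_L(f)|\,;\,f\in H^s_c,\ \|f\|_{H^s}\le1\}\ge cL^{-16s-11}.
$$
\end{prop}

\begin{proof}
We write $x=(x_1,x')$. Let $\phi\ge0$ be a non-zero smooth function supported in the unit ball, and set $\gamma_\theta(x'):=\int\phi(x)\phi(x+\theta e_2)dx_1$. We fix $\theta>0$ so small that $\gamma:=\gamma_{\theta/2}\gamma_\theta$ is not identically zero, and we set $\kappa:=t/\theta$. In the plane spanned by $e_1,e_2$, we consider the frequencies,
$$
k_2:=2\kappa(-L^4,L^2),\quad k_1:=k_2+(L,L^3),\quad k_4:=\kappa(-L^4,0),\quad k_3:=k_4+(0,L^3).
$$
They verify $k_1-k_2-k_3+k_4=Le_1$, and,
\begin{equation}\label{orth}
k_2\perp k_1-k_2,\qquad k_4\perp k_3-k_4,\qquad k_3-k_4\perp e_1 .
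\end{equation}
Let $f_j:=e^{ik_j\cdot x}\phi$ and $v_j:=e^{-i(\cdot)H_0}f_j$. Let $q_L$ be the coefficient of $z_1\bar z_2\bar z_3z_4$ in $Q_L(\sum z_jf_j)$. It is a Fourier coefficient on the torus $\{|z_j|=1\}$, and $\|f_j\|_{H^s}=\cO(L^{4s})$. So it suffices to prove that $|q_L|\ge cL^{-11}$.

The number $q_L$ is the sum of the contributions of the twelve terms,
\begin{align}
&B(B(v_a,v_b),B(v_c,v_d)),&&\{a,d\}=\{1,4\};\label{T1}\\
&B(v_a,B(v_b,B(v_c,v_d))),&&\{a,c\}=\{1,4\};\label{T2}\\
&B(B(v_b,B(v_c,v_d)),v_a),&&\{b,d\}=\{1,4\},\label{T3}
\end{align}
where $(a,b,c,d)$ is a permutation of $(1,2,3,4)$. We decompose $v_j$ into plane waves of frequency $\xi_j=k_j+\zeta_j$. We set $\zeta_0:=\zeta_1-\zeta_2-\zeta_3+\zeta_4$, $\xi_0:=Le_1+\zeta_0$, and,
$$
\Psi(\zeta):=(2\pi)^{-4n}\hat\phi(\zeta_1)\overline{\hat\phi(\zeta_2)}\,\overline{\hat\phi(\zeta_3)}\hat\phi(\zeta_4)\hat\psi(-\zeta_0)\in\mathcal S(\re^{4n}).
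$$
If $v\bar w=e^{i(\xi\cdot x-\omega\tau)}g(\tau)$, then,
$$
B(v,w)=e^{i(\xi\cdot x-\omega\tau)}\,(e^{im(\cdot)}*g)(\tau),\qquad m:=\omega-|\xi|^2/2,
$$
where $*$ is the convolution on $\re_+$. We call $m$ the modulation. Each contribution is thus of the form $\int\Psi(\zeta)g(t;\zeta)e^{-it\omega(\zeta)}d\zeta$, with $\omega$ real and $g=\cO(1)$.

\bigskip
\noindent\emph{The error terms.} Up to $\cO(L^{-\infty})$, we may restrict the integrals to $|\zeta|\le L^{1/2}$. The modulation of $B(v_c,v_d)$ is $m_{cd}=\xi_d\cdot(\xi_c-\xi_d)$. By (\ref{orth}), $m_{12}$ and $m_{34}$ are $\cO(L^{9/2})$. For all the other pairs, $|m_{cd}|\ge cL^6$. Indeed, $m_{21}$ and $m_{43}$ are equivalent to $-L^6$, and the remaining ones are of size $L^8$.

Consider the three terms (\ref{T1}) with $(a,b,c,d)\ne(1,2,3,4)$. Both inner modulations are at least $cL^6$ in absolute value. Since $|e^{im(\cdot)}*1|\le2/|m|$, these terms contribute $\cO(L^{-12})$.

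In (\ref{T2}) and (\ref{T3}), the modulation of the outer $B$ is,
$$
m_0=\tfrac12\big(|\xi_1|^2-|\xi_2|^2-|\xi_3|^2+|\xi_4|^2-|\xi_0|^2\big)=\cO(L^{9/2}),
$$
by (\ref{orth}). That of the middle $B$ is $m_1=\xi_0\cdot(\xi_a-\xi_0)-m_0$ in (\ref{T2}), and $m_1=m_0-\xi_0\cdot\xi_a$ in (\ref{T3}). In both cases, $2c_1L^5\le|m_1|\le CL^5$ for some $c_1>0$. The function $g$ is the convolution of four exponentials, and the Laplace inversion formula gives,
$$
|g(t;\zeta)|\le C\int_\re\frac{d\nu}{\jap\nu\jap{\nu-m_0}\jap{\nu\pm m_1}\jap{\nu\pm m_{cd}}},
$$
for some choice of the signs. On $\{|\nu|>c_1L^5\}$, the product of the first two factors is $\cO(L^{-10})$. The integral of the last two is $\cO(L^{-5}\log L)$, because $|m_1\pm m_{cd}|\ge cL^5$.

On $\{|\nu|\le c_1L^5\}$, the third factor is $\cO(L^{-5})$. The derivative of $m_0$ with respect to the first component of $\zeta_a$ is of size $L^4$, and $m_{cd}$ does not depend on $\zeta_a$. The derivative of $m_{cd}$ with respect to the first component of $\zeta_c$ is also of size $L^4$. Integrating successively in these two variables, we gain a factor $L^{-4}\log L$ each time. The integration in $\nu$ costs $\log L$, and the remaining ones are controlled by $\Psi$. Altogether, (\ref{T2}) and (\ref{T3}) contribute $\cO(L^{-13}\log^3L)$.

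\bigskip
\noindent\emph{The main term.} The contribution of $B(B(v_1,v_2),B(v_3,v_4))$ is,
\begin{gather*}
I_L=\int_{0<\tau_1,\tau_2<\tau<t}\int\Psi(\zeta)e^{-i\Phi}d\zeta\,d\tau_1d\tau_2d\tau,\\
\Phi:=\tfrac t2|\xi_0|^2+\tau(\xi_3-\xi_4)\cdot\xi_0+\tau_1m_{12}-\tau_2m_{34}.
\end{gather*}
By (\ref{orth}),
$$
\Phi=\tfrac t2L^2+y_1\cdot\zeta_1-y_2\cdot\zeta_2-y_3\cdot\zeta_3+y_4\cdot\zeta_4+\Phi_2(\zeta).
$$
Here $\Phi_2$ is a real quadratic form, independent of $L$, linear in $(t,\tau,\tau_1,\tau_2)$, and equal to $t|\zeta_0|^2/2$ when $\tau=\tau_1=\tau_2=0$. The vectors $y_j$ are,
\begin{align*}
y_1&=(tL,\tau L^3)+\tau_1k_2,&y_2&=y_1-\tau_1(L,L^3),\\
y_3&=((t-\tau)L,\tau L^3)+\tau_2k_4,&y_4&=y_3-\tau_2(0,L^3).
\end{align*}
The integral in $\zeta$ is therefore rapidly decreasing in $(y_1,\dots,y_4)$, uniformly. We make the change of variables,
$$
\tau=\frac\sigma{L^3},\qquad\tau_1=\frac{tL-r_1}{2\kappa L^4},\qquad\tau_2=\frac{tL-r_2}{\kappa L^4},
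$$
whose Jacobian is $(2\kappa^2L^{11})^{-1}$. Then $y_1=(r_1,\sigma+(tL-r_1)L^{-2})$ and $y_3=(r_2-\sigma L^{-2},\sigma)$, so the integrand is uniformly rapidly decreasing in $(r_1,r_2,\sigma)$. As $L\to\infty$, the domain tends to $\{\sigma>\theta\}$, the times $\tau,\tau_1,\tau_2$ tend to $0$, and $y_1,\dots,y_4$ tend to,
$$
y_1^\infty=(r_1,\sigma),\quad y_2^\infty=(r_1,\sigma-\theta/2),\quad y_3^\infty=(r_2,\sigma),\quad y_4^\infty=(r_2,\sigma-\theta).
$$
By dominated convergence, $2\kappa^2L^{11}e^{itL^2/2}I_L$ tends to $\langle e^{-itH_0}\Xi,\psi\rangle$, where $\Xi$ is the bounded function,
$$
\Xi(x):=\int_\theta^\infty\!\!\iint\prod_{j=1}^4\phi(x-y_j^\infty)\,dr_1dr_2\,d\sigma=\int_\theta^\infty\gamma(x'-\sigma e_2)d\sigma .
$$
Now $\pa_{x_2}\Xi=\gamma(x'-\theta e_2)$ is a non-zero compactly supported function of $x'$. Its free evolution at time $t$ is real-analytic and non-zero. Hence $e^{-itH_0}\Xi$ does not vanish identically on $U$, and we choose $\psi$ so that the limit is not zero. Then $|q_L|\ge cL^{-11}$ for large $L$.
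\end{proof}

We can now conclude. For each $C$, the closed set $\{f\,;\,\sup_LL^{16s+12}|Q_L(f)|\le C\}$ has empty interior. Indeed, the fourth difference of $Q_L$ with step $g$ equals $24Q_L(g)$ at any base point, so an interior point would contradict Proposition \ref{quartic}. Thus, for $f$ in a residual set, $Q_L(f)$ is not $\cO(L^{-\infty})$.

We fix such an $f$. The functions,
$$
\Pi_L(\eps):=\sum_{j\ge1}\eps^j\int u^{(j)}(t,x)e^{-iLx_1}\psi(x)dx,
$$
are holomorphic and uniformly bounded on $\{|\eps|<3\eps_0\}$. Suppose that $\log|\Pi_L|/\log L\to-\infty$ on a subset of $(-\eps_0,\eps_0)$ of positive measure. By Egorov's theorem, the convergence is uniform on a compact set of positive measure. Such a set has positive harmonic measure in the disc. By the two-constants theorem, the convergence is then uniform on $\{|\eps|=2\eps_0\}$, and Cauchy's formula gives $Q_L(f)=\cO(L^{-\infty})$, a contradiction.

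Therefore, for almost every $\eps\in(-\eps_0,\eps_0)$, the quantity $\widehat{\psi u(t)}(Le_1)=\Pi_L(\eps)$ is not $\cO(L^{-\infty})$. This implies that $\WF(u(t))$ meets $U\times\{e_1\}$, and Theorem \ref{th2} is proved. \qed

\appendix
\vskip 1cm
\centerline{\bf APPENDIX}

\section{Local smoothing for the linearized equation}

The method of this appendix is due to Doi \cite{Do}, and the diagonalization follows \cite{KPV}. We give the proof in the form that we need. Here $p$, $a$ and $b$ are evaluated at $(x,j^2u(t,x),\xi)$.

\begin{lem}\label{escape}
Assume that $p(t_*,\cdot)$ is non-trapping. Then there exists a real function $q(x,\xi)$, homogeneous of degree $0$ in $\xi$, with $\chi q\in S^0$, such that $H_pq\ge c\jap x^{-3}|\xi|$ for $t$ close to $t_*$.
\end{lem}

\begin{proof}
We first take $t=t_*$. On $\{|\xi|=1\}$, the function $p-|\xi|^2/2$ is $\cO(\jap x^{-10})$ together with its derivatives. Hence $H_p^2\jap x\ge\frac12\jap x^{-3}|\xi|^2$ for $\jap x\ge R$, if $R$ is large. Let $g$ be smooth and convex, with $g=0$ on $[0,R]$ and $g'=1$ on $[2R,\infty)$. The function $q_0:=p^{-1/2}H_p(g(\jap x))$ verifies $H_pq_0\ge0$ everywhere, and $H_pq_0\ge c\jap x^{-3}|\xi|$ for $\jap x\ge2R$.

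Let $0\le\varphi\in C_0^\infty(\re^n_x)$ be equal to $1$ for $\jap x\le2R$, and set,
$$
q_1:=-\int_0^\infty(\varphi p^{1/2})\circ\exp(\tau H_p)\,d\tau .
$$
Each trajectory reaches points where $\jap x$ is arbitrarily large and increasing. This is an open condition, and by convexity the trajectory never comes back to the support of $\varphi$ afterwards. So the range of integration is locally bounded, $q_1$ is as regular as the flow, and $H_pq_1=\varphi p^{1/2}$. Then $q:=Cq_0+\varphi q_1$ works for $C$ large. The inequality persists near $t_*$, because $p(t)-p(t_*)$ and its first derivatives are $\cO(|t-t_*|\jap x^{-10})$ on $\{|\xi|=1\}$.
\end{proof}

\begin{lem}\label{smooth}
For any $t_0\in I$ and $w\in L^\infty(I;H^{-2})$, one has, uniformly for $0<h\le1$,
$$
\|M_hw\|_{X_0}\le C\big(\|w(t_0)\|_{H^1}+\|M_h\cL_sw\|_Y\big).
$$
\end{lem}

\begin{proof}
Let $v:=\Lambda^{1/2}M_hw\in L^\infty H^3$ and $V:=(v,\bar v)$. Conjugating $\cL$ by $\Lambda^{s+1/2}M_h$, we obtain,
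$$
i\pa_tV=\Op(N_2+N_1)V+\cO_{L^2}(\|V\|)+f,\qquad N_2:=\begin{pmatrix}a&b\\-\bar b&-a\end{pmatrix}.
$$
Here $N_1$ and $\pa_tN_1$ are bounded in $S^1_*$ uniformly in $h$, and $\|\jap x^2f\|_{L^2H^{-1/2}}\le C\|M_h\cL_sw\|_Y$. It suffices to bound $V$ in $L^\infty L^2$ and $\jap x^{-2}V$ in $L^2H^{1/2}$, in terms of $\|V(t_0)\|$ and of this norm of $f$. After a finite subdivision of $I$, we may assume that a single function $q$ works in Lemma \ref{escape}. We consider $t\ge t_0$; for $t\le t_0$, one changes $q$ into $-q$.

Let $c_0:=\chi b/(a+p)\in S^0_*$, so that $\sup|c_0|<1$. The elliptic matrix $T:=\left(\begin{smallmatrix}1&c_0\\\bar c_0&1\end{smallmatrix}\right)$ verifies $TN_2=\operatorname{diag}(p,-p)T$ for $|\xi|\ge2$. Thus $\Op(T)V$ solves a system of the same form, with principal symbol $\chi\operatorname{diag}(p,-p)$. The off-diagonal part of its first order symbol is removed by applying $1+\Op(T')$, where the entries of $T'\in S_*^{-1}$ are those off-diagonal entries multiplied by $\pm\chi/2p$. The two components $v_\pm$ of the result verify,
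$$
i\pa_tv_\pm=\Op(\pm\chi p+n_\pm)v_\pm+\cO_{L^2}(\|V\|)+f_\pm,\qquad n_\pm\in S^1_*,
$$
where $f_\pm$ obeys the same bound as $f$.

We set $\tilde v_\pm:=\Op(e^{\mp\kappa\chi q})v_\pm$. For $|\xi|\geq2$, this adds the term $-i\kappa H_pq$ to the first order symbol. Note that $\Op(\chi p)$ is symmetric modulo $\Op(S^1_*)$. Therefore, for $\kappa$ large enough, Lemma \ref{escape} and the sharp G\aa rding inequality give,
$$
\frac d{dt}\|\tilde v_\pm\|^2+\|\jap x^{-2}\tilde v_\pm\|_{H^{1/2}}^2\le C\|V\|^2+C\|\jap x^2f\|_{H^{-1/2}}^2 .
$$
The derivative of $\|V\|_{H^{-1}}^2$ is bounded by the same right-hand side. The map $V\mapsto\widetilde V:=(\tilde v_+,\tilde v_-)$ is elliptic of order $0$. Hence $\|\widetilde V\|^2+\|V\|_{H^{-1}}^2$ is comparable to $\|V\|^2$, and $\|\jap x^{-2}V\|_{H^{1/2}}\le C\|\jap x^{-2}\widetilde V\|_{H^{1/2}}+C\|V\|$. We conclude by Gronwall's lemma.
\end{proof}

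\section{Elliptic estimates, uniform up to $t=0$}

\begin{lem}\label{ell1}
Let $w\in X_0$ verify $t^2\Op(A_0)w=f+tg$. Then, uniformly for $\kappa\ge1$ and $0<h\le1$,
$$
\|M_hw\|_{X_1}\le C\big(\kappa^{-1}\|\jap x^{-4}M_hf\|_{L^2H^1}+\kappa\|w\|_{X_0}+\|\jap x^{-4}g\|_{L^2L^2}\big).
$$
\end{lem}

\begin{proof}
We fix $t$, and we set $\phi:=\Lambda\jap x^{-4}M_hw$ and $\ell:=\|\jap x^{-2}w\|_{H^1}$. Then $\|\phi\|\le C\ell$, and,
$$
t^2\Op(A_0)\phi=\Lambda\jap x^{-4}M_h(f+tg)+t^2\,\cO_{H^{-1}}(\ell).
$$
The real symmetric matrix $iA_0$ is bounded below by $a-|b|\ge c|\xi|^2$. We multiply by $i$, take the scalar product with $\phi$, and use G\aa rding's inequality. This gives,
$$
t^2\|\phi\|_{H^1}^2\le C\ell\,\|\jap x^{-4}M_hf\|_{H^1}+C\big(\|\jap x^{-4}g\|+\ell\big)|t|\,\|\phi\|_{H^1}+C\ell^2 .
$$
The result follows from Young's inequality and an integration in $t$.
\end{proof}

\begin{lem}\label{ell2}
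Let $\cE_tv=-\frac i2J^2v+t^2d_ZG(x,j^2u)j^2v$, and let $0\le r\le s$. Then, uniformly for $t\in I\setminus\{0\}$,
$$
\|v\|_{r,2}\le C\big(\|\cE_tv\|_{\Sigma^r}+\|v\|_{r,1}\big),
$$
and the left-hand side is finite whenever the right-hand side is.
\end{lem}

\begin{proof}
We start with $r=0$ and $v\in H^2$ compactly supported. Since $J$ is unitarily equivalent to $x$, we have $\|J^\gamma v\|\le\|J^2v\|$ for $|\gamma|=2$. If $v$ is supported in $\{|x|\ge R\}$, the identity $t\nabla=-i(J-x)$ gives $\|\cE_tv+\frac i2J^2v\|\le CR^{-8}\|v\|_{0,2}$. The estimate follows in this case, once $R$ is fixed large enough.

On $\{|x|\le2R\}$, the operator $\cE_t-t^2\Op(A_0)$ is of first order in $t\nabla$, with bounded coefficients. If $v$ is supported there, we use the elliptic estimate $\|v\|_{H^2}\le C(\|\Op(A_0)v\|+\|v\|)$, multiplied by $t^2$.

If $\varphi$ is real and bounded in $C^2$, then $\|[\cE_t,\varphi]v\|\le C\|v\|_{0,1}$. So the two cases can be combined by a partition of unity. For a general $v$, local elliptic regularity gives $v\in H^2_{loc}$. We apply the estimate to $\varphi(x/j)v$, where $\varphi\in C_0^\infty$ equals $1$ near $0$, and we let $j\to\infty$.

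Finally, we argue by induction on $r$, applying the estimate of index $r-1$ to $v$, $x_jv$ and $\pa_jv$. The commutators $[\cE_t,x_j]$ and $[\cE_t,\pa_j]$ are of order at most two in $J$, with coefficients that are bounded together with their derivatives. Hence their contribution is $\cO(\|v\|_{r-1,2})$, which is already controlled.
\end{proof}

\end{document}
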